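\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\twobytwo}[4]{\begin{bmatrix} #1 &#2 \\ #3 &#4 \end{bmatrix}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generalised knot groups of the square and granny knots]
      {Affine groups distinguish the generalised knot groups of the
       square and granny knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tuffley proved that for every $n\geq 2$ some finite group receives
strictly more homomorphisms from the generalised knot group $G_n$ of
the square knot than from that of the granny knot. We give a short and
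elementary proof. For any finite target the difference between the two
counts is a sum of squares, and a calculation with $2\times 2$
matrices shows that one of these squares is nonzero when the target is
the affine group of the plane over a suitable finite field. An
appendix applies the same method to all torus knots, and to Tuffley's
original target groups.
\end{abstract}

\maketitle

\section{Introduction}

The generalised knot groups $G_n(K)$ of Wada~\cite{wada} and
Kelly~\cite{kelly} enlarge the group of a knot $K$ by an $n$th root of
the meridian, which is required to commute with the longitude. For
$n=1$ nothing is added, so $G_1$ takes the same value on the square
knot $SK$ and the granny knot $GK$. Lin and Nelson~\cite{lin-nelson}
conjectured that every other $G_n$ separates these two knots, and
Tuffley~\cite{tuffley} proved this by counting homomorphisms to finite
groups.

Our aim is to give a simpler proof of Tuffley's theorem. We use as
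target the group $AGL(2,F)$ of invertible affine maps of the plane
over a finite field $F$.

\begin{theorem}
\label{main.thm}
Let $n\geq 2$. There is a finite group $H$ for which
\[
|\Hom(G_n(GK),H)| < |\Hom(G_n(SK),H)|,
\]
and hence $G_n(GK)\not\cong G_n(SK)$. One may take $H=AGL(2,F)$, where
$F$ is any finite field such that the characteristic of $F$ divides
$n$ and $|F|-1$ does not divide $12n$.
\end{theorem}

Every sufficiently large finite field whose characteristic divides $n$
qualifies. When $n=2$, for instance, we may use the field with eight
elements.

The proof has two steps. We first show that the difference between the
two counts is a sum of squares, whatever the finite group $H$ may be.
It is then enough to find one nonzero term, and in $AGL(2,F)$ this
takes two explicit roots of a single diagonal matrix.

\subsection{Earlier work}

The targets in~\cite{tuffley} are wreath products over $PSL(2,p)$. The
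inequality is obtained there by putting the image of the meridian in a
normal form, describing its roots and the possible images of the
longitude, and comparing the two counts orbit by orbit. The case
$30\mid n$ needs separate treatment using Dirichlet's theorem, and an
appendix by Savitt draws on Dickson's classification of the finite
subgroups of $PGL(2,\overline{\F}_p)$. Al Fran and
Tuffley~\cite{alfran-tuffley} adapted this method to connect sums of
torus knots, under a coprimality condition on $n$. None of these steps
is needed below. We do keep the mechanism that Tuffley discovered: the
meridian is given a vector space of roots, on which the longitude of a
trefoil acts by a scalar but never by its inverse. Our
Lemma~\ref{longitude.lem} is the counterpart of
\cite[Lemma~4.4 and Theorem~A.1]{tuffley}.

The description of a homomorphism by its restriction to the knot group
and a root of the meridian comes from~\cite{lin-nelson}. The numbers
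that we square are sums of coefficients of Eisermann's colouring
polynomial~\cite{eisermann}, and our counting formula reflects the
behaviour of that invariant under connect sum and inversion. Such uses
of the Cauchy--Schwarz inequality are familiar from topological
quantum field theory; see for example Calegari, Freedman and
Walker~\cite{cfw}.

Nelson and Neumann~\cite{nelson-neumann} proved by means of JSJ
decompositions that $G_2(K)$ determines $K$ up to reflection, and
sketched an argument for $n>2$. This gives the non-isomorphism in
Theorem~\ref{main.thm}, but no finite group that detects it. More
recently, Biswas and Singh~\cite{biswas-singh} have shown that knots
are determined by the finite quotients of their ordinary groups, once
peripheral elements are marked. We use neither result.

\subsection{Organisation}

Section~\ref{groups.sec} records presentations of the groups to be
compared, and Section~\ref{target.sec} introduces the elements of
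$AGL(2,F)$ that we need. Theorem~\ref{main.thm} is proved in
Section~\ref{proof.sec}. The appendix, on which that proof does not
depend, removes the coprimality condition from the theorem of Al Fran
and Tuffley and recovers Tuffley's result for wreath products.

\section{Generalised knot groups}
\label{groups.sec}

\subsection{Definition}

Let $K$ be an oriented knot with group $T$, meridian $a$ and
longitude~$z$. Then
\[
G_n(K) = \langle\, T,\nu \mid \nu^n=a,\ z\nu=\nu z \,\rangle .
\]
This is the presentation given by Wada's topological description of
$G_n(K)$; see \cite[Section~2.1]{tuffley}. The framing of $z$ is
immaterial, because $\nu$ commutes with $a$.

\subsection{The square and granny knots}

We use two standard facts about peripheral
systems~\cite[Section~2.3]{eisermann}. The reversed mirror image $K^*$
of $K$ has group $T$, meridian $a$ and longitude $z^{-1}$. The group
of a connect sum is the free product of the groups of the summands
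with their meridians identified, and its longitude is the product of
their longitudes. Thus, if $(T_i,a_i,z_i)$ for $i=1,2$ are copies of
$(T,a,z)$, we have
\begin{equation}
\label{presentations.eq}
\begin{aligned}
G_n(K\#K) &= \langle\, T_1*T_2,\nu \mid \nu^n=a_1=a_2,\
             z_2\nu z_2^{-1}=z_1^{-1}\nu z_1 \,\rangle, \\
G_n(K^*\#K) &= \langle\, T_1*T_2,\nu \mid \nu^n=a_1=a_2,\
             z_2\nu z_2^{-1}=z_1\nu z_1^{-1} \,\rangle .
\end{aligned}
\end{equation}
When $K$ is a trefoil we have $K\#K=GK$ and $K^*\#K=SK$, and we may
take
\[
T=\langle\, a,c \mid aca=cac \,\rangle, \qquad z=(aca)^2=(ac)^3 .
\]
This longitude is central in $T$, and has framing $\pm6$
\cite[Section~2.2]{tuffley}.

\section{The target groups}
\label{target.sec}

Let $F$ be a field as in Theorem~\ref{main.thm}. The group $AGL(2,F)$
consists of the maps $v\mapsto Mv+b$ of $F^2$ with $M\in GL(2,F)$ and
$b\in F^2$, composed from right to left. Taking the linear part $M$ is
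a homomorphism to $GL(2,F)$, which we also regard as a subgroup of
$AGL(2,F)$.

Let $s$ generate $F^\times$ and put $t=s^n$. Since $|F|-1$ does not
divide $12n$,
\begin{equation}
\label{t.eq}
t^{12}\neq 1 .
\end{equation}
Let $A=\diag(1,t)$, and for $u\in F$ define $\eta_u\in AGL(2,F)$ by
\[
\eta_u(x,y) = (x+u,\,sy).
\]
These maps are distinct, and $\eta_u^n=A$ for every $u$, because $n=0$
in $F$.

\begin{lemma}
\label{roots.lem}
If $\gamma\in AGL(2,F)$ commutes with $A$, then its linear part is a
diagonal matrix $\diag(k,l)$, and $\gamma\eta_u\gamma^{-1}=\eta_{ku}$
for all $u\in F$.
\end{lemma}

\begin{proof}
As $t\neq1$, a matrix commuting with $A$ is diagonal. The point
$\gamma(0,0)$ is fixed by $A$, so it has the form $(b,0)$. Hence
$\gamma(x,y)=(kx+b,ly)$, and both $\gamma\eta_u$ and $\eta_{ku}\gamma$
send $(x,y)$ to $(kx+ku+b,\,lsy)$.
\end{proof}

\section{Proof of Theorem~\ref{main.thm}}
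\label{proof.sec}

\subsection{A sum of squares}

For the moment let $K$ be any knot and $H$ any finite group. Given
$\eta,\theta\in H$ with $\eta^n=\theta^n$, let $N(\eta,\theta)$ be the
number of homomorphisms $\rho\colon T\to H$ such that
\[
\rho(a)=\eta^n \qquad\text{and}\qquad
\rho(z)\,\eta\,\rho(z)^{-1}=\theta .
\]

\begin{proposition}
\label{squares.prop}
With the sum taken over all ordered pairs $(\eta,\theta)$ such that
$\eta^n=\theta^n$, we have
\[
|\Hom(G_n(K^*\#K),H)| - |\Hom(G_n(K\#K),H)|
  = \frac12\sum \bigl(N(\eta,\theta)-N(\theta,\eta)\bigr)^2 .
\]
\end{proposition}

\begin{proof}
A homomorphism to $H$ from either group in~\eqref{presentations.eq}
consists of an element $\eta\in H$, the image of $\nu$, and two
homomorphisms $\rho_1,\rho_2\colon T\to H$ with
$\rho_1(a)=\rho_2(a)=\eta^n$, subject to the last relation. Put
$\theta=\rho_2(z)\eta\rho_2(z)^{-1}$. Then $\theta^n=\eta^n$, since
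$z$ commutes with $a$.

Once $\eta$ and $\theta$ are fixed there are $N(\eta,\theta)$ choices
for $\rho_2$. For $K^*\#K$ the last relation reads
$\rho_1(z)\eta\rho_1(z)^{-1}=\theta$, which leaves $N(\eta,\theta)$
choices for $\rho_1$. For $K\#K$ it reads
$\rho_1(z)\theta\rho_1(z)^{-1}=\eta$, which leaves $N(\theta,\eta)$
choices. The two counts are therefore
\[
\sum N(\eta,\theta)^2 \qquad\text{and}\qquad
\sum N(\eta,\theta)N(\theta,\eta).
\]
The formula follows on expanding the square, because
$\sum N(\theta,\eta)^2=\sum N(\eta,\theta)^2$.
\end{proof}

It remains to find one pair with $N(\eta,\theta)\neq N(\theta,\eta)$
when $K$ is a trefoil and $H=AGL(2,F)$.

\subsection{The image of the longitude}

\begin{lemma}
\label{longitude.lem}
Let $\rho$ be a homomorphism from the trefoil group to $AGL(2,F)$ with
$\rho(a)=A$. Then there is $k\in F$, with $k=1$ or $k^2=t^6$, such
that $\rho(z)\eta_u\rho(z)^{-1}=\eta_{ku}$ for all $u\in F$.
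\end{lemma}

\begin{proof}
Let $C$ be the linear part of $\rho(c)$, so that $ACA=CAC$. We apply
Lemma~\ref{roots.lem} to $\rho(z)$. Its linear part is
$(AC)^3=\diag(k,l)$, and this commutes with $C$ because $z$ is
central.

If $k\neq l$ then $C$ is diagonal. It therefore commutes with $A$, and
the relation $ACA=CAC$ gives $C=A$. Thus $\diag(k,l)=A^6$ and $k=1$.

If $k=l$ we take determinants. The relation gives $\det C=\det A=t$,
and so $k^2=\det(AC)^3=t^6$.
\end{proof}

\subsection{Conclusion of the proof}

The matrices
\[
A'=\twobytwo{1}{1}{0}{t}, \quad C'=\twobytwo{t}{0}{-t}{1}
\qquad\text{satisfy}\qquad
A'C'A'=C'A'C'=\twobytwo{0}{t}{-t^2}{0}.
\]
So $a\mapsto A'$, $c\mapsto C'$ defines a homomorphism $T\to GL(2,F)$,
a form of the reduced Burau representation~\cite{burau}. It sends
$z=(aca)^2$ to the scalar matrix $\kappa I$, where $\kappa=-t^3$. The
eigenvalues $1$ and $t$ of $A'$ are distinct, so after a change of
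basis we have a homomorphism with $a\mapsto A$ and $z\mapsto\kappa I$.
By Lemma~\ref{roots.lem} it follows that
\[
N(\eta_1,\eta_\kappa)>0 .
\]

On the other hand, suppose that $\rho$ is counted by
$N(\eta_\kappa,\eta_1)$. The scalar $k$ of Lemma~\ref{longitude.lem}
then satisfies $k\kappa=1$, so $k^2=t^{-6}$. But the lemma shows that
$k^2$ is $1$ or $t^6$, and both possibilities contradict~\eqref{t.eq}.
Hence
\[
N(\eta_\kappa,\eta_1)=0 .
\]
The sum in Proposition~\ref{squares.prop} is therefore positive, and
Theorem~\ref{main.thm} is proved. \qed

\appendix

\section{Two further applications}

\subsection{Torus knots}

Al Fran and Tuffley~\cite[Theorem~1.1]{alfran-tuffley} proved the next
theorem when each of $d$ and $e$ has a prime factor not dividing $n$,
and expected it to hold for all $n$. Torus knots are reversible, so
here $K^*$ is simply the mirror image of $K$.

\begin{theorem}
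Let $K$ be the $(d,e)$-torus knot, where $d,e\geq2$ are coprime, and
let $n\geq2$. Then there is a finite field $F$ such that $H=AGL(2,F)$
satisfies
\[
|\Hom(G_n(K\#K),H)| < |\Hom(G_n(K^*\#K),H)| .
\]
\end{theorem}

\begin{proof}
By~\cite[Proposition~3.38]{bzh} the group of $K$ is
$T=\langle\, g,h\mid g^d=h^e\,\rangle$, with meridian $a=h^jg^i$,
where $jd+ie=1$, and with the central element $z=g^d$ as a longitude.
In the abelianisation we have $z=a^{de}$.

Work in an algebraic closure of a finite field whose characteristic
divides $n$. Choose $s\neq0$ so that $t=s^n$ satisfies $t^{2de}\neq1$.
Let $\omega$ and $\omega'$ be roots of $1+X+\cdots+X^{d-1}$ and
$1+X+\cdots+X^{e-1}$ respectively, and choose $m$ and then $w$ so that
\[
m^2\omega\omega'=t, \qquad m(1+w+\omega\omega')=1+t .
\]
Let $F$ be the finite field generated by these elements, and define
$A$ and $\eta_u$ as in Section~\ref{target.sec}. Lemma~\ref{roots.lem}
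still applies, since $t\neq1$. The matrices
\[
P=\twobytwo{1}{1}{0}{\omega}, \qquad Q=\twobytwo{1}{0}{w}{\omega'}
\]
satisfy $P^d=Q^e=I$, so $g\mapsto(mP)^e$, $h\mapsto(mQ)^d$ defines a
representation of $T$. It sends $z$ to $\kappa I$, where
$\kappa=m^{de}$ and $\kappa^2=t^{de}$. It sends $a$ to $mQP$, which
has trace $1+t$ and determinant $t$ and so is conjugate to $A$. Thus
$N(\eta_1,\eta_\kappa)>0$.

Now let $\rho\colon T\to H$ be any homomorphism with $\rho(a)=A$, and
let $\diag(k,l)$ be the linear part of $\rho(z)$. If $k\neq l$ then
the linear parts of all elements of $\rho(T)$ are diagonal. They
therefore commute, so $\diag(k,l)=A^{de}$ and $k=1$. If $k=l$ then
taking determinants gives $k^2=t^{de}$. In neither case is
$k\kappa=1$, because $t^{2de}\neq1$. So $N(\eta_\kappa,\eta_1)=0$, and
Proposition~\ref{squares.prop} completes the proof.
\end{proof}

\subsection{Tuffley's wreath products}

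Let $p$, $q$, $r$ be primes with $q\neq r$. Let $V$ be the additive
group of $\F_{q^{r-1}}$, let $\zeta$ be an element of multiplicative
order $r$ in this field, and let $D=V\rtimes\langle\xi\rangle$, where
$\xi$ has order $r$ and acts as multiplication by $\zeta$. Write
$[\,\cdot\,]\colon D\to\Z/r\Z$ for the homomorphism with kernel $V$
and $[\xi]=1$. An element $\gamma$ of the wreath product
$D\wr PSL(2,p)$ consists of coordinates $\gamma_i\in D$, indexed by
$i\in\F_p\cup\{\infty\}$, and a permutation $\hat\gamma\in PSL(2,p)$
of the indices, acting on the right. The coordinates of a product are
$(\gamma\delta)_i=\gamma_i\delta_{i\cdot\hat\gamma}$.

The refined form of the theorem in~\cite[Section~4.5]{tuffley} asserts
the inequality for this group, for certain choices of the primes. All
of those choices meet the following hypotheses.

\begin{theorem}
If $q\mid n$, $p\nmid n$ and $r\nmid 6n(p+1)$, then the inequality of
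Theorem~\ref{main.thm} holds for $H=D\wr PSL(2,p)$.
\end{theorem}

\begin{proof}
We start from the representation constructed
in~\cite[Section~4.5]{tuffley}. Write the trefoil group as
$\langle\, x,y\mid x^3=y^2\,\rangle$, where $x=ca$ and $y=aca$, so
that $a=yx^{-1}$ and $z=x^3$. Define $\chi,\psi\in H$ by
$i\cdot\hat\chi=1/(1-i)$ and $i\cdot\hat\psi=-1/i$, with
$\chi_i=\xi^2$ for all $i$, and with $\psi_0=\xi^4$,
$\psi_\infty=\xi^2$ and $\psi_i=\xi^3$ otherwise. Both $\chi^3$ and
$\psi^2$ have trivial permutation and all coordinates equal to
$\xi^6$, so $x\mapsto\chi$, $y\mapsto\psi$ defines a homomorphism
$\rho_0$. The element $\alpha=\rho_0(a)=\psi\chi^{-1}$ satisfies
\[
i\cdot\hat\alpha=i+1, \qquad \alpha_\infty=1, \qquad
\sum_i[\alpha_i]=p+1 .
\]
Its order divides $pr$, which is coprime to $n$, so $\alpha=\beta^n$
for some power $\beta$ of $\alpha$.

For $v\in V$ let $\iota(v)\in H$ have coordinate $v$ at $\infty$, with
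its other coordinates and its permutation trivial. Then $\iota(v)$
commutes with $\alpha$ and $\iota(v)^q=1$, so $\eta_v=\beta\iota(v)$
is an $n$th root of $\alpha$. If $\gamma$ commutes with $\alpha$ then
$\hat\gamma$ fixes $\infty$, the only fixed point of $\hat\alpha$, and
$\gamma\eta_v\gamma^{-1}=\eta_{kv}$ with $k=\zeta^{[\gamma_\infty]}$.
Taking $\gamma=\rho_0(z)$ gives $N(\eta_1,\eta_{\zeta^6})>0$.

Now let $\rho(a)=\alpha$ and $\gamma=\rho(z)$. The permutation group
induced by $\rho(T)$ contains the $p$-cycle $\hat\alpha$, so it either
fixes $\infty$ or is transitive. In the first case
$g\mapsto[\rho(g)_\infty]$ is a homomorphism $T\to\Z/r\Z$, and
$[\gamma_\infty]=6[\alpha_\infty]=0$. In the second case $\hat\gamma$
has a fixed point and commutes with a transitive group, so it is
trivial. For $\delta\in\rho(T)$ the equation
$\gamma\delta=\delta\gamma$ then gives
$[\gamma_i]=[\gamma_{i\cdot\hat\delta}]$, so $[\gamma_i]$ is
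independent of $i$. The homomorphism $g\mapsto\sum_i[\rho(g)_i]$ now
gives $(p+1)[\gamma_\infty]=6(p+1)$, whence $[\gamma_\infty]=6$. In
neither case is $[\gamma_\infty]=-6$, because $r\nmid12$. So
$N(\eta_{\zeta^6},\eta_1)=0$, and Proposition~\ref{squares.prop}
applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alfran-tuffley}
H.~Al Fran and C.~Tuffley,
Distinguishing the generalised knot groups of square and granny knot
analogues, arXiv:1810.07853 (2018).

\bibitem{biswas-singh}
I.~Biswas and S.~Singh,
Recognizing oriented knots from finite quotients with one marked
element, arXiv:2610.13260 (2026).

\bibitem{burau}
W.~Burau,
\"Uber Zopfgruppen und gleichsinnig verdrillte Verkettungen,
\emph{Abh. Math. Sem. Univ. Hamburg}, \textbf{11} (1935) 179--186.

\bibitem{bzh}
G.~Burde, H.~Zieschang and M.~Heusener,
\emph{Knots}, 3rd edition (de Gruyter, Berlin, 2014).

\bibitem{cfw}
D.~Calegari, M.~H. Freedman and K.~Walker,
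Positivity of the universal pairing in 3 dimensions,
\emph{J. Amer. Math. Soc.}, \textbf{23} (2010) 107--188.

\bibitem{eisermann}
M.~Eisermann,
Knot colouring polynomials,
\emph{Pacific J. Math.}, \textbf{231} (2007) 305--336.
arXiv:0707.3895.

\bibitem{kelly}
A.~J. Kelly,
Groups from link diagrams,
Ph.D. thesis, University of Warwick (1990).

\bibitem{lin-nelson}
X.-S. Lin and S.~Nelson,
On generalized knot groups,
\emph{J. Knot Theory Ramifications}, \textbf{17} (2008) 263--272.
arXiv:math/0407050.

\bibitem{nelson-neumann}
S.~Nelson and W.~D. Neumann,
The $2$-generalized knot group determines the knot,
\emph{Commun. Contemp. Math.}, \textbf{10} (2008) 843--847.
arXiv:0804.0807.

\bibitem{tuffley}
C.~Tuffley,
Generalised knot groups distinguish the square and granny knots (with
an appendix by David Savitt),
\emph{J. Knot Theory Ramifications}, \textbf{18} (2009) 1129--1157.
arXiv:0706.1807.

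\bibitem{wada}
M.~Wada,
Group invariants of links,
\emph{Topology}, \textbf{31} (1992) 399--406.

\end{thebibliography}

\end{document}
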